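\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IH}{\mathbb H}
\newcommand{\IP}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{Highly twisted hyperbolic lattices with few generators and bounded trace field degree.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a finiteness theorem for lattices in $PSL(2,\IC)$ which assumes neither arithmeticity nor a bound on covolume. It concerns the closed $3$-manifolds obtained by gluing any number of hyperbolic blocks of bounded volume along thrice-punctured spheres and then filling along highly twisted slopes. For all $k$ and $d$, those with $k$ generators and invariant trace field of degree at most $d$ fall into finitely many commensurability classes, and only finitely many of them have two generators. Nothing is assumed about the Galois conjugates or the denominators of the traces. The main step is a height bound which is independent of the number of blocks. It extends Jeon's bounded height theorem to manifolds of unbounded volume.
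\end{abstract}

\section{Introduction}

Martin, Salehi and Yamashita \cite{MSY} list the arithmetic lattices in $PSL(2,\IC)$ generated by an element of order $4$ and a second element of finite order. They also record the expectation that two generator arithmetic lattices are finite in number. Their enumeration works because geometry confines a trace at the identity place, arithmeticity confines it at all other places, and so a bound on its degree leaves finitely many values. For a general lattice $\Gamma$ there is no such control at the other places. One can nevertheless ask whether a bound on the degree of the invariant trace field
\[ k\Gamma=\IQ(\{\tr^2(g):g\in\Gamma\}) \]
is enough by itself.

\medskip
\noindent{\bf Question.} {\it Given $k$ and $d$, do the $k$-generator lattices with $[k\Gamma:\IQ]\leq d$ fall into finitely many commensurability classes?}
\medskip

The closest earlier results are the following.
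\begin{itemize}
\item Finitely many arithmetic lattices are generated by two elements of finite order. This is due to Maclachlan and Martin \cite{MM}.
\item Arithmetic surface bundles with a given fibre fall into finitely many commensurability classes, by Bowditch, Maclachlan and Reid \cite{BMR} and Cheetham-West, Lee and Miller \cite{CLM}.
\item So do closed arithmetic $3$-manifolds with $k$ generators. Biringer and Souto \cite{BS} proved this given a lower bound on the injectivity radius, and Zevenbergen \cite{Z} removed that hypothesis.
\item Finitely many hyperbolic $3$-manifolds have bounded volume and bounded trace field degree. For the fillings of one cusp this is due to Hodgson, see \cite{LR}. In general it is due to Jeon \cite{J1,J2}, who used Habegger's bounded height theorem \cite{H2}.
\end{itemize}
Each of these assumes arithmeticity or a bound on volume. We answer the question for a class of manifolds which is subject to neither.

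\medskip

A {\it block} is a connected, oriented, complete hyperbolic $3$-manifold of finite volume whose boundary, possibly empty, consists of totally geodesic thrice-punctured spheres. Its cusps have annuli or tori as cross-sections. Take finitely many blocks, each of volume at most $v$ and without toral cusps. Pair off all their boundary components by orientation reversing isometries so as to obtain a connected manifold $Y$. The cross-section of a cusp $c$ of $Y$ is a Euclidean torus made from a cycle of annuli. We write $w_c$ for the number of these annuli and $\mu_c$ for the slope of their cores. Fill each cusp along a slope $s_c\neq\mu_c$, and let $\theta_c\in(0,\pi/2]$ be the Euclidean angle between $s_c$ and $\mu_c$. We call the resulting closed manifold {\it $(v,\theta)$-twisted} if $\theta_c\leq\theta$ for all $c$.

There is no restriction on the number of blocks, on the pattern of gluing, or on the $w_c$. Every closed orientable $3$-manifold is $(8,\pi/2)$-twisted, by Costantino and Thurston \cite{CT}; see also Agol \cite{A1}. Thus the real hypothesis below is that the angles are small.

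\begin{theorem}\label{main}
For each $v>0$ there is $\theta>0$ such that every $(v,\theta)$-twisted manifold is hyperbolic and the following holds for every $d$. Let ${\cal M}_d$ be the set of $(v,\theta)$-twisted manifolds $\IH^3/\Gamma$ with $[k\Gamma:\IQ]\leq d$.
\begin{enumerate}
\item For each $L$, the closed geodesics of length at most $L$ in all the members of ${\cal M}_d$ have only finitely many complex lengths. In particular the injectivity radius is bounded away from zero on ${\cal M}_d$.
\item For each $k$, the members of ${\cal M}_d$ with $k$ generators fall into finitely many commensurability classes.
\item Only finitely many members of ${\cal M}_d$ have two generators.
\end{enumerate}
\end{theorem}

A closed hyperbolic manifold of volume at most $v$ is a single block, and so is $(v,\theta)$-twisted for every $\theta$. Hence (1) contains Jeon's theorem for closed manifolds. Without some hypothesis (1) is false: the construction of \cite{A2,BT} gives closed hyperbolic $3$-manifolds with arbitrarily short geodesics and a fixed invariant trace field.

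We have not been able to remove the hypothesis on the angles from (2) and (3), so we do not settle the Question in general. We also treat only closed manifolds. Here are two families to which the theorem applies.

\subsection{Surface bundles.}

Let $S$ be a closed orientable surface of genus $g\geq2$, and let $P$ and $Q$ be pants decompositions with no curve in common. By Thurston's hyperbolisation theorem, $S\times[0,1]$ with $P\times\{0\}$ and $Q\times\{1\}$ removed is a block $B$. Copies of $B$ and its mirror image $\bar B$, glued alternately in a cycle, give the complement in $S\times S^1$ of a link whose levels are $P,Q,P,Q,\ldots$. Filling a component along its meridian plus $n\mu_c$ inserts the $\pm n$-th power of the Dehn twist $T_c$ into the monodromy. Only finitely many marked cusp tori occur, so $\theta_c\to0$ uniformly as $|n|\to\infty$. A bundle with fibre $S$ has $2g+1$ generators, and we obtain the following.

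\begin{corollary}
There is $N=N(P,Q)$ such that the mapping tori of the products
\[ \prod_{i=1}^{t}\Big(\prod_{c\in P}T_c^{\,n_{i,c}}\prod_{c\in Q}T_c^{\,n_{i,c}}\Big),\qquad t\geq1,\quad |n_{i,c}|\geq N, \]
are hyperbolic, and for each $d$ those with $[k\Gamma:\IQ]\leq d$ fall into finitely many commensurability classes.
\end{corollary}

\subsection{Two generator groups.}

Let $B_0$ be the convex core of a non-Fuchsian maximally parabolic free group of rank two \cite{KMS}. It is a genus two handlebody with a pants decomposition $P$ removed from its boundary. Choose $Q$ as above and glue the row of blocks
\[ B_0,\;B,\bar B,\;\ldots,\;B,\bar B,\;\bar B_0, \]
in which the pair $B,\bar B$ occurs $t$ times. Fill each cusp along its meridian plus $n_c\mu_c$. This alters a genus two Heegaard splitting by Dehn twists, so the resulting group has two generators.

\begin{corollary}
There is $N$ such that if all $|n_c|\geq N$, then these groups are lattices, and $[k\Gamma:\IQ]\to\infty$ as $t\to\infty$, uniformly in the $n_c$.
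\end{corollary}

This follows from Theorem \ref{main}(3), because the volume tends to infinity with $t$ by Lemma \ref{structure}.

\medskip

The proof of Theorem \ref{main} sets two inequalities against one another. The height of the holonomy of a block is at most a constant multiple of one plus the heights of its boundary curves (\S3). On the other hand, a small angle $\theta_c$ makes the height of $\mu_c$ a small fraction of the heights of the blocks it runs through (\S4). We apply both at a block of greatest height. The first inequality is proved by Habegger's method \cite{H1,H2}, whose relevance to Dehn filling was discovered by Jeon. The final passage from local to global finiteness (\S6) follows Biringer and Souto \cite{BS}.

\section{Deforming a block.}

In this section and the next, $W$ is a fixed block with $n\geq1$ cusps. Toral cusps are now allowed.

\subsection{The standard parameters.}

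In each annular cusp let $\mu_j$ be an oriented core, and in each toral cusp choose a basis $\mu_j,\lambda_j$. Let $DW$ be the double of $W$, or $W$ itself if $\partial W=\emptyset$. The cusps of $DW$ are the $n$ which meet $W$, together with the mirror images of the toral cusps. Let ${\cal P}$ be the set of parabolic fixed points of $\pi_1DW$, normalised to contain $\infty,0,1$.

Consider the pairs $(\rho,f)$ in which $\rho:\pi_1DW\to PSL(2,\IC)$ is a homomorphism and $f:{\cal P}\to\hat\IC$ is $\rho$-equivariant and fixes $\infty,0,1$. Such a pair is determined by finitely many matrices and one point for each cusp, so these pairs form a quasi-projective variety over $\IQ$. Suppose $g\in\pi_1DW$ fixes $\xi\in{\cal P}$. If we move $f(\xi)$ to $\infty$, then $\rho(g)$ becomes $z\mapsto mz+b$, and we call $m$ the {\it multiplier} of $g$. It is a nowhere vanishing regular function, and
\begin{equation}\label{trace} m+m^{-1}=\tr^2\rho(g)-2. \end{equation}
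Let $R_W$ be the closed subset on which all multipliers at the mirror images of the toral cusps equal $1$. Let $x_0\in R_W$ be the complete structure, and let $m_j$ and $l_j$ be the multipliers of $\mu_j$ and $\lambda_j$.

We use Thurston's description of Dehn surgery space in the following form; see \cite[Chapter 5]{Th}, \cite{NZ} and \cite[Appendix B]{BP}. Near $x_0$ the set $R_W$ is a complex manifold with coordinates $u_j=\log m_j$, $1\leq j\leq n$, which vanish at $x_0$. At a toral cusp,
\begin{equation}\label{shape} v_j:=\log l_j=\sigma_j(u)\,u_j,\qquad \sigma_j\mbox{ holomorphic},\quad \sigma_j(0)\notin\IR. \end{equation}
We write $(\rho_u,f_u)$ for the point with coordinates $u$, and $|u|=\max|u_j|$.

\subsection{The deformed structure.}

The three simple geodesics joining distinct punctures of a thrice-punctured sphere cut it into two ideal triangles. Every isometry respects this decomposition. We call these geodesics the {\it seams}.

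\begin{lemma}\label{deform}
For small $|u|$ there is a hyperbolic structure $W(u)$ on $W$, possibly incomplete, which has holonomy $\rho_u$, depends continuously on $u$, and satisfies $W(0)=W$. Moreover:
\begin{enumerate}
\item $W(u)$ is a union of finitely many geodesic tetrahedra, each with at most one ideal vertex, and the ideal vertices develop to the points given by $f_u$.
\item Each boundary component is a union of two totally geodesic ideal triangles. The shearing and bending along its seams are determined by the $u_j$ at its three punctures.
\end{enumerate}
\end{lemma}
\pf Decompose $DW$ into finitely many convex ideal polyhedra \cite{EP}. Cut these along $\partial W$, and cut the faces lying in $\partial W$ along the seams. Barycentric subdivision then triangulates $W$ by finitely many nondegenerate geodesic tetrahedra, each with at most one ideal vertex.

Lift this triangulation to the universal cover and move the ideal vertices by $f_u$. In each orbit of finite vertices move one vertex continuously with $u$, and move the others equivariantly. A vertex on a seam, or on a boundary ideal triangle, is to remain on the geodesic or ideal triangle spanned by the corresponding values of $f_u$. For small $u$ the tetrahedra remain nondegenerate and positively oriented, and the boundary faces still tile the ideal triangles. The angle about an interior edge is a multiple of $2\pi$ and varies continuously, so it equals $2\pi$. This defines $W(u)$.

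Orient a boundary component and place two adjacent lifts of its triangles at $(\infty,0,1)$ and $(\infty,1,1+z)$. The number $z$ records the shearing and bending along their common seam, and equals $1$ at $u=0$. The loop about a puncture has multiplier $(zz')^{\pm1}$, where $z$ and $z'$ belong to the two seams ending there. The three sums $\log z+\log z'$ determine the three numbers $\log z$, which proves (2). \eop

\subsection{Crossing an annulus.}

Each boundary circle of a cusp annulus consists of two segments, one in each ideal triangle. An orientation of the core orients all four segments. For each such orientation, and each ordered pair of segments on opposite boundary circles, fix a path in the annulus between their initial points. We call these finitely many paths {\it crossings}.

Develop along a crossing with the cusp at $\infty$, normalised so that the first segment is $[0,1]$. The second segment is then $[\tau,\tau+\kappa]$. Both $\tau$ and $\tau+\kappa$ are cross ratios of values of $f$. So $\tau$ and $\kappa$ are regular functions on a Zariski neighbourhood of $x_0$ defined over $\IQ$, and
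\[ \kappa(x_0)=1,\qquad \tau(x_0)\notin\IR. \]
More generally, if $u_j=0$ at every annular cusp, then the core acts as $z\mapsto z+2$ in the normalisations at both ends of the crossing, and so $\kappa=1$.

\section{The height of a single block.}

We write $h$ for the absolute logarithmic Weil height of an algebraic number. We also write $h$ for the height on $R_W(\bar\IQ)$ given by a fixed projective embedding. We use the standard properties of heights \cite{BG}. In particular, if $\phi$ is a regular function on a Zariski open subset of $R_W$, both defined over $\bar\IQ$, then on that subset
\begin{equation}\label{regular} h(\phi(x))\leq C_\phi\,(1+h(x)). \end{equation}
We also use Siu's criterion \cite[Theorem 2.2.15]{La}: if $A$ and $B$ are nef $\IQ$-divisors on a projective variety of dimension $e$, and $A^e>e\,A^{e-1}\cdot B$, then $A-B$ is big.

\begin{theorem}\label{block}
There are $r,C>0$, depending only on $W$, with the following property. Let $x\in R_W(\bar\IQ)$ be a point with coordinates $|u|\leq r$. Suppose that at each toral cusp $m_j(x)^{p_j}l_j(x)^{q_j}=1$ for some integers $(p_j,q_j)\neq(0,0)$. Then
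\[ h(x)\leq C\Big(1+\max_{j\ {\rm annular}}h(m_j(x))\Big). \]
\end{theorem}
An empty maximum is taken to be zero.

\medskip
\pf If not, there are such points $x_i\to x_0$ with
\begin{equation}\label{bad} h(x_i)\to\infty,\qquad h(m_j(x_i))=o(h(x_i))\quad\mbox{for annular }j. \end{equation}
Let $V\subset R_W$ be minimal among the closed subsets over $\bar\IQ$ which contain infinitely many $x_i$, and discard the $x_i$ outside $V$. Then $V$ is irreducible of dimension $e\geq1$, and each proper closed subset of $V$ contains only finitely many $x_i$. Being closed, $V$ contains $x_0$.

Pass to a subsequence along which, at each toral cusp, the exponents belonging to $x_i$ satisfy
\[ \frac{(p_j,q_j)}{|p_j|+|q_j|}\longrightarrow(\alpha_j,\beta_j),\qquad|\alpha_j|+|\beta_j|=1. \]
At an annular cusp put $(\alpha_j,\beta_j)=(1,0)$, $l_j=1$ and $v_j=0$. Define
\[ \varphi_j=\alpha_ju_j+\beta_jv_j. \]
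Since $\alpha_j,\beta_j$ are real and $\sigma_j(0)$ is not, (\ref{shape}) shows that $\varphi_1,\ldots,\varphi_n$ are coordinates on a neighbourhood of $x_0$ in $R_W$. This neighbourhood contains a smooth point $y$ of $V$. After renumbering, $\varphi_1,\ldots,\varphi_e$ are local coordinates on $V$ at $y$.

For a positive integer $N$ put
\[ a_j=\lfloor N\alpha_j\rfloor,\quad b_j=\lfloor N\beta_j\rfloor,\quad F_j=m_j^{a_j}l_j^{b_j},\quad F=(F_1,\ldots,F_e):V\to(\IC^*)^e. \]
We shall estimate the height of $F(x_i)$ from both sides. The positive constants $C_1,c_1,\delta$ below do not depend on $N$.

\medskip
\noindent{\it The upper bound.} If $m^pl^q=1$, then $(m^al^b)^p=l^{bp-aq}$ and $(m^al^b)^q=m^{aq-bp}$. Hence
\[ h(m^al^b)=\frac{|aq-bp|}{|p|+|q|}\,\big(h(m)+h(l)\big). \]
At a toral cusp the fraction tends to $|a_j\beta_j-b_j\alpha_j|\leq1$ as $i\to\infty$. At an annular cusp $h(F_j(x_i))=N\,h(m_j(x_i))=o(h(x_i))$ by (\ref{bad}). So by (\ref{regular}), for each $N$,
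\begin{equation}\label{upper} \limsup_{i\to\infty}\;\frac{1}{h(x_i)}\sum_{j=1}^eh(F_j(x_i))\leq C_1. \end{equation}

\noindent{\it The degree of $F$.} Near $y$ we have $F=\exp(NG_N)$, coordinate by coordinate, where
\[ G_N=\big((a_ju_j+b_jv_j)/N\big)_{j\leq e}\longrightarrow(\varphi_1,\ldots,\varphi_e) \]
uniformly as $N\to\infty$. Thus for large $N$ the image under $G_N$ of a fixed neighbourhood of $y$ in $V$ contains a fixed ball. The image under $NG_N$ then contains a ball of radius proportional to $N$. Counting translates by $(2\pi i\IZ)^e$ in this ball, we see that every point of some nonempty open subset of $(\IC^*)^e$ has at least $c_1N^e$ preimages. So $F$ is dominant and generically finite, and
\begin{equation}\label{degree} \deg F\geq c_1N^e. \end{equation}

\noindent{\it The lower bound.} Choose a smooth projective variety $\tilde V$ with a birational morphism to the projective closure of $V$, on which all the $m_j$ and $l_j$ are morphisms to $\IP^1$. Choose an ample divisor $A$ on $\tilde V$ which remains ample after subtracting any one of $m_j^*{\cal O}(1)$, $l_j^*{\cal O}(1)$, or the pull-back of the hyperplane class. These choices do not depend on $N$, and $h(x_i)\leq h_A(x_i)+O(1)$.

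Given $N$, take a smooth projective $V'$ with a birational morphism to $\tilde V$, on which the $F_j$ are morphisms to $\IP^1$. Let $A'$ be the pull-back of $A$, and let $E=\sum_{j\leq e}F_j^*{\cal O}(1)$. Both are nef, and $E^e=e!\deg F\geq c_1N^e$. Comparing polar divisors shows that
\[ |a_j|\,m_j^*{\cal O}(1)+|b_j|\,l_j^*{\cal O}(1)-F_j^*{\cal O}(1) \]
is an effective class. Since $|a_j|+|b_j|\leq3N$, the class $3eNA'-E$ is the sum of a nef class and an effective class. Replacing one factor at a time gives
\[ E^{e-1}\cdot A'\leq(3eN)^{e-1}A^e. \]
By Siu's criterion, $E-\delta NA'$ is big for a rational $\delta>0$ which does not depend on $N$. A multiple of it is therefore effective, and its height is bounded below outside a proper closed subset. That subset contains only finitely many $x_i$. Hence
\[ \liminf_{i\to\infty}\;\frac{1}{h(x_i)}\sum_{j=1}^eh(F_j(x_i))\geq\delta N. \]
For large $N$ this contradicts (\ref{upper}). \eop

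\section{Total height bounds.}

\subsection{A finite list of blocks.}

For each block $W$ with cusps, fix $r(W)\in(0,1)$ so small that Lemma \ref{deform} and Theorem \ref{block} apply on the closed polydisc $|u|\leq r(W)$. We also require that on this polydisc all the $\tau$ and $\kappa$ are regular, $|\log\kappa|\leq1$, and no $\tau$ or $\sigma_j$ takes a real value. Then there is $\Lambda(W)$ such that, at each toral cusp,
\begin{equation}\label{long} |p|+|q|\geq\Lambda(W)\quad\Longrightarrow\quad\Big|\frac{2\pi i}{p+q\sigma_j(u)}\Big|\leq r(W)\quad\mbox{for all }|u|\leq r(W). \end{equation}
We call such slopes $p\mu_j+q\lambda_j$ {\it long}. We say that $W$ is a {\it parent} of a block $B$ if $B$ is obtained by filling all the toral cusps of $W$ along long slopes. A block without toral cusps is a parent of itself.

\begin{lemma}\label{parents}
For each $v$ there is a finite set ${\cal W}$ of blocks which contains a parent of every block that has volume at most $v$ and no toral cusps.
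\end{lemma}
\pf Let $B_i$ be a sequence of such blocks. By the theorem of J\o rgensen and Thurston \cite[Chapter 5]{Th}, a subsequence of the $DB_i$ converges geometrically to a manifold $X$ of finite volume, and is obtained by filling a fixed set of cusps of $X$ along slopes tending to infinity. The lengths of the core geodesics tend to zero.

Suppose that $\partial B_i\neq\emptyset$. For large $i$ these cores miss $\partial B_i$. Indeed, distinct short geodesics are disjoint, so a core meeting $\partial B_i$ is invariant under the reflection of $DB_i$. It therefore lies in $\partial B_i$ or crosses it at right angles. The first is impossible because a thrice-punctured sphere has no short closed geodesics. In the second case the Margulis tube, whose radius tends to infinity, would meet a thrice-punctured sphere in an embedded disc of area more than $2\pi$. Thus the cores and their tubes occur in pairs exchanged by the reflection. Along a further subsequence the reflections converge to a reflection of $X$, and $X=DW$ for a block $W$ whose toral cusps are exactly the filled ones. If $\partial B_i=\emptyset$, take $W=X$. In both cases $W$ is a parent of infinitely many $B_i$.

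By rigidity there are countably many blocks $W_1,W_2,\ldots$. If the lemma were false, we could choose $B_i$ with no parent among $W_1,\ldots,W_i$, contrary to what we have just shown. \eop

From now on $v$ and ${\cal W}$ are fixed, and constants depend only on them. The closed members of ${\cal W}$ account for finitely many hyperbolic manifolds, which do not affect Theorem \ref{main}. We discard them and put $r_0=\min_{W\in{\cal W}}r(W)$.

\subsection{The gluing equations.}

Let $M$ be a $(v,\theta)$-twisted manifold, obtained by filling $Y$. Replace each block of $Y$ by a parent in ${\cal W}$, keeping the same gluing. This gives a manifold $Y^*$. Its cusps are the cusps $c$ of $Y$ together with the toral cusps $j$ of the parents. Filling the latter along long slopes $p_j\mu_j+q_j\lambda_j$ recovers $Y$.

Orient each $\mu_c$. On each of the $w_c$ circles which divide the torus at $c$ into annuli, choose one of the two segments. The crossings between consecutive chosen segments form a loop $\lambda_c$, and $\mu_c,\lambda_c$ is a basis for the homology of the torus. Write
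\[ s_c=p_c\mu_c+q_c\lambda_c,\qquad q_c\neq0. \]

Assign a number $|u_c|\leq r_0$ to each cusp $c$, and a number $|u_j|\leq r(W)$ to each toral cusp of each parent $W$. Call the set of all such assignments ${\cal D}$. It is a closed polydisc. Given $u\in{\cal D}$, deform each parent as in Lemma \ref{deform}, giving an annulus in $c$ the parameter $\pm u_c$ according to its orientation. By Lemma \ref{deform}(2) the two sides of each thrice-punctured sphere have the same numbers $z$. So their shears agree, and their dihedral angles along each seam add to $2\pi$. The pieces therefore glue along their ideal triangles to a hyperbolic structure on $Y^*$.

Each cusp torus acquires a similarity structure, which varies continuously with $u$. The logarithmic holonomy of $\mu_c$ is $u_c$, and that of $\lambda_c$ is
\begin{equation}\label{vc} v_c=\sum\log\kappa,\qquad|v_c|\leq w_c, \end{equation}
where the sum is over the $w_c$ crossings in $\lambda_c$. We recall Thurston's criterion \cite[Chapter 4]{Th}. Let $u,v$ be the logarithmic holonomies of a basis at some cusp. If $u=v=0$, that end is complete. If $pu+qv=2\pi i$ with $p,q$ coprime, then completing that end adds a closed geodesic and gives a smooth hyperbolic structure on the $(p,q)$ filling. The equations for $M$ are thus
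\begin{eqnarray}
u_j&=&\frac{2\pi i}{p_j+q_j\sigma_j(u)},\label{eqj}\\
p_cu_c+q_cv_c&=&2\pi i.\label{eqc}
\end{eqnarray}

\begin{lemma}\label{angle}
There is a constant $C_2$ such that, if $\theta$ is small enough, then
\[ |q_c|\,w_c\leq C_2\,\theta_c\,|p_c|\qquad\mbox{for every cusp $c$ of $Y$.} \]
\end{lemma}
\pf Put all $u_c=0$. By (\ref{long}) and Brouwer's fixed point theorem, we can choose the $u_j$ so that (\ref{eqj}) holds. Then all $\kappa=1$, so all $v_c=0$, and the completion is a complete structure on $Y$. By rigidity it is the given one. In the Euclidean structure at $c$, therefore, $\mu_c$ is translation by $2$ and $\lambda_c$ is translation by the sum of $w_c$ numbers $\tau$. Their imaginary parts have the same sign, since successive annuli develop to successive parallel strips. By compactness there are constants $a,b>0$ with $|\Im m\,\tau|\geq a$ and $|\tau|\leq b$ for all crossings. Hence
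\[ \tan\theta_c\geq\frac{a|q_c|w_c}{2|p_c|+b|q_c|w_c}. \]
If $\tan\theta\leq a/2b$, this gives $|q_c|w_c\leq(4/a)|p_c|\tan\theta_c$. \eop

\begin{lemma}\label{structure}
If $\theta$ is small enough, then (\ref{eqj}) and (\ref{eqc}) have a common solution $u\in{\cal D}$. Thus $M$ is hyperbolic, and its volume is at least a positive constant times the number of blocks.
\end{lemma}
\pf By Lemma \ref{angle}, $p_c\neq0$. Consider the continuous map on ${\cal D}$ whose components are the right hand sides of (\ref{eqj}) and the functions $(2\pi i-q_cv_c)/p_c$. By (\ref{vc}),
\[ \Big|\frac{2\pi i-q_cv_c}{p_c}\Big|\leq\frac{8|q_c|w_c}{|p_c|}\leq8C_2\theta. \]
If $8C_2\theta\leq r_0$, this and (\ref{long}) show that the map sends ${\cal D}$ into itself. It has a fixed point, which is the required solution. The volume of a piece $W(u)$ is bounded away from zero by compactness. \eop

\subsection{A block of greatest height.}

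Fix this solution and write $M=\IH^3/\Gamma$. Each block $B$, with parent $W$, now determines a point $x_B\in R_W$. The numbers $m_j(x_B)$ are multipliers of elements of $\Gamma$. So by (\ref{trace}) they are algebraic, of degree at most $2[k\Gamma:\IQ]$. The point $x_B$ is isolated in its fibre of the map $(m_1,\ldots,m_n)$, and so it too is algebraic.

\begin{theorem}\label{height}
For each $v$ there are $\theta>0$ and $C_3$ such that, in every $(v,\theta)$-twisted manifold,
\[ h(x_B)\leq C_3\quad\mbox{for every block }B,\qquad h(e^{u_c})\leq C_3\,\theta_c\quad\mbox{for every cusp $c$ of $Y$}. \]
\end{theorem}
\pf Let $C\geq1$ serve in Theorem \ref{block} for all $W\in{\cal W}$, and in (\ref{regular}) for all the functions $\kappa$. Put $H=\max_Bh(x_B)$. Exponentiating (\ref{eqc}) gives
\[ (e^{u_c})^{p_c}=\Big(\prod\kappa\Big)^{-q_c}. \]
The product has $w_c$ factors, each of height at most $C(1+H)$. So by Lemma \ref{angle},
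\begin{equation}\label{contract} h(e^{u_c})\leq\frac{|q_c|w_c}{|p_c|}\,C(1+H)\leq CC_2\,\theta_c\,(1+H). \end{equation}
Now apply Theorem \ref{block} to a block with $h(x_B)=H$. Its hypothesis at the toral cusps holds by (\ref{eqj}), and the multipliers at the annular cusps are among the $e^{\pm u_c}$. Therefore
\[ H\leq C+C^2C_2\,\theta\,(1+H). \]
If $C^2C_2\theta\leq\frac12$, then $H\leq2C+1$. The second assertion now follows from (\ref{contract}). \eop

We fix $\theta$ from now on, small enough for all the results of this section.

\section{The case of bounded degree.}

Fix $d$ and let $M$ range over ${\cal M}_d$. The numbers $m_j(x_B)$ have degree at most $2d$, and by Theorem \ref{height} and (\ref{regular}) they have bounded height. By Northcott's theorem they lie in a finite set. They determine the $u_j$, since $|u_j|<1$. Thus {\it all the pieces $W(u)$ which occur in members of ${\cal M}_d$ come from one finite list.}

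\subsection{The tubes.}

\begin{lemma}\label{tubes}
The numbers $w_c$ are bounded on ${\cal M}_d$, and $|e^{u_c}|\neq1$.
\end{lemma}
\pf By (\ref{eqc}) the similarity structure at $c$ is not Euclidean. It therefore develops onto the complement of a point $z_0\in\IC$. With the invariant metric $|dz|/|z-z_0|$ it is the flat torus $\IC/(\IZ u_c+\IZ v_c)$. By (\ref{eqc}) its area is
\[ |\Im m(\bar u_cv_c)|=\frac{2\pi|\Re e(u_c)|}{|q_c|}\leq2\pi. \]
The area is positive, so $|e^{u_c}|\neq1$. It follows that $z_0$ is the unique finite fixed point of the holonomy of $\mu_c$. The flat metric on each of the $w_c$ annuli is thus determined by the piece $W(u)$ containing it. So the areas of the annuli take finitely many positive values, and $w_c$ is bounded. \eop

Dobrowolski \cite{D} showed that a nonzero algebraic number of degree $D$ which is not a root of unity has height at least $c_0/(D\log^3(3D))$, with $c_0>0$ absolute. Applying this to $e^{u_c}$ and using Theorem \ref{height}, we obtain a counterpart to the bounds on the orders of the generators in \cite{MSY}.

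\begin{corollary}
There is $c_2>0$, depending only on $v$, such that every angle in every member of ${\cal M}_d$ satisfies $\theta_c\geq c_2/(d\log^3(6d))$.
\end{corollary}

\subsection{Closed geodesics.}

We now prove Theorem \ref{main}(1). Cover $M$ by finitely many compact {\it cells} of two kinds. The first are the compact tetrahedra of the pieces $W(u)$. For the second, take all the tetrahedra with an ideal vertex at a given cusp of $Y^*$, together with the closed geodesic which completes that cusp.

By Lemma \ref{tubes} each cell involves a bounded number of pieces, and so meets a bounded number of other cells. Define the first neighbourhood of a cell to be the union of the cells which meet it, and define the $s$-th neighbourhood inductively. The $s$-th neighbourhood is specified by a bounded number of pieces from our finite list, together with pairings of their boundary ideal triangles. Hence for each $s$ only finitely many $s$-th neighbourhoods occur in ${\cal M}_d$, up to orientation preserving isometries which respect the cells.

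Each cell lies in the interior of its first neighbourhood. As there are finitely many second neighbourhoods, there is $\eta>0$ such that all points within distance $\eta$ of any cell lie in its first neighbourhood. So a closed geodesic of length at most $L$ lies in the interior of the $s$-th neighbourhood of some cell, where $s=\lceil L/\eta\rceil+1$. There are finitely many such neighbourhoods. Each is part of a closed hyperbolic manifold, and so contains finitely many closed geodesics of length at most $L$. \eop

\section{Finding the groups.}

We need three results from the literature. All the manifolds in them are orientable.
\begin{itemize}
\item[(a)] (Biringer and Souto \cite[\S6]{BS}.) Let $M_i$ be pairwise distinct closed hyperbolic $3$-manifolds with $k$ generators and injectivity radius at least $\epsilon>0$. For suitable base points, a subsequence converges geometrically to a hyperbolic manifold homeomorphic to $\Sigma\times\IR$ with two degenerate ends, where $\Sigma$ is a closed orientable surface of genus $g\geq2$.
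\item[(b)] (Thurston and Bonahon \cite{Th,Bo}.) Suppose that an embedded, closed, two-sided incompressible surface in a closed hyperbolic $3$-manifold has geometrically infinite fundamental group. Then it is a fibre of a fibration over the circle, or it splits the manifold into two twisted interval bundles.
\item[(c)] (Biringer \cite{Bi}.) Given $g$ and $\epsilon>0$, all but finitely many hyperbolic bundles over the circle with closed fibre of genus $g$ and injectivity radius at least $\epsilon$ have fundamental group of rank $2g+1$.
\end{itemize}

\begin{lemma}\label{fibre}
Let $M_i=\IH^3/\Gamma_i$ be pairwise distinct members of ${\cal M}_d$ with $k$ generators. After passing to a subsequence and conjugating, the $\Gamma_i$ have a common normal subgroup $\Delta\cong\pi_1\Sigma$, where $\Sigma$ is a closed surface of genus $g\geq2$. Moreover each $M_i$, or a double cover of it, fibres over the circle with fibre $\Sigma$.
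\end{lemma}
\pf By Theorem \ref{main}(1) we may apply (a). Let $\IH^3/\Delta\cong\Sigma\times\IR$ be the limit. For large $i$, geometric convergence provides embeddings of $\Sigma\times[0,1]$ in $M_i$. After conjugation, the induced homomorphisms $\rho_i:\Delta\to\Gamma_i$ converge to the inclusion of $\Delta$ in $PSL(2,\IC)$.

For $\gamma\in\Delta$ the translation length of $\rho_i(\gamma)$ is bounded. By Theorem \ref{main}(1) the convergent sequence $\tr^2\rho_i(\gamma)$ takes finitely many values, so it is eventually equal to $\tr^2\gamma$. Lift the inclusion to $SL(2,\IC)$, and for large $i$ take the nearby lifts of the $\rho_i$. Then each trace is eventually constant. An irreducible representation of $\Delta$ is determined up to conjugacy by a fixed finite set of traces. So $\rho_i$ is conjugate to the inclusion for large $i$.

Thus $\Sigma$ is embedded and incompressible in $M_i$, and we may take its group to be $\Delta$, which is geometrically infinite. In both cases of (b), $\Delta$ is normal in $\Gamma_i$, and $M_i$ or a double cover fibres with fibre $\Sigma$. \eop

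We can now complete the proof of Theorem \ref{main}. If (2) were false, we could choose the $M_i$ pairwise incommensurable. By Lemma \ref{fibre}, infinitely many $\Gamma_i$ would lie in the normaliser of $\Delta$. This normaliser is discrete, because $\Delta$ is a non-elementary Kleinian group. Each lattice $\Gamma_i$ has finite index in it, so these lattices are commensurable, a contradiction.

If (3) were false, we could apply Lemma \ref{fibre} with $k=2$. The volumes of the $M_i$ tend to infinity, since they are distinct and their injectivity radii are bounded away from zero. So the bundles given by the lemma include infinitely many distinct manifolds. By (c) one of them has rank $2g+1\geq5$. But a subgroup of index at most two in a two generator group has at most three generators. \eop

\end{document}
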